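\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fC}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\newcommand{\meq}{\mu_{\mathrm{eq}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
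\DeclareMathOperator{\Pic}{Pic}

\title[Newton strata over a fixed finite field]{Potential theory and the existence of Abelian varieties with given Newton polygon over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a finite field and a sequence of symmetric Newton polygons, of growing height $2g$, whose limit shape is not supersingular. We give a necessary and sufficient condition for a measure to be the limit distribution of the Frobenius eigenvalues of simple Abelian varieties with exactly these polygons. When the condition holds we count the isogeny classes up to a factor $\exp(o(g^2))$.

Over every prime field $\F_p$ we deduce that the corresponding Newton strata of $\mathcal A_g$ contain $p^{\dim+o(g^2)}$ absolutely simple points with minimal endomorphism ring, where $\dim$ is the dimension of the stratum.
\end{abstract}

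\maketitle

\tableofcontents

\section*{Introduction}

The moduli space $\mathcal A_g$ of principally polarized Abelian varieties in characteristic $p$ is stratified by Newton polygons, and Honda--Tate theory shows that each stratum has a point over $\overline{\F}_p$. For Shimura varieties of PEL type (A) and (C) non-emptiness was proved by Viehmann and Wedhorn \cite{VW}, and Kret \cite{Kr} found an approach through the trace formula. It is now known much more generally \cite{KMS, MY}. Kret's argument counts points. It shows that Kottwitz's formula, restricted to a stratum, is non-zero over a finite field of sufficiently divisible degree (for the restricted formula see also \cite{Ke}). The degree is not controlled, so one does not learn which Abelian varieties lie in a stratum over a \emph{given} field $\F_q$, or how many. If $g$ is fixed and $q$ is large, the Lang--Weil estimate and Deligne's equidistribution theorem apply. If $q$ is fixed and $g$ is large they give nothing, because the Betti numbers are too large \cite{LT}. This second range is our subject.

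To an Abelian variety $A/\F_q$ of dimension $g$ we attach two probability measures. The first, $\mu_A$, is the distribution in $[-2\sqrt q,2\sqrt q]$ of the $g$ numbers $\pi+\bar\pi$ formed from the Frobenius eigenvalues. The second is the distribution in $[0,1/2]$ of the $g$ smallest Newton slopes. Let $\xi_g$ be any symmetric Newton polygons whose slope distributions tend to a measure $\nu\neq\delta_{1/2}$. For $Q=\sum c_jt^j$ put $|Q|_\lambda=\max_j|c_j|_p\,q^{-j\lambda}$. We prove (Theorem~\ref{main}) that there are simple Abelian varieties over $\F_q$ with Newton polygon $\xi_g$ and $\mu_A\to\mu$ if and only if
\[
\int\log|Q(t)|\,d\mu(t)+\int\log|Q|_\lambda\,d\nu(\lambda)\geq0\qquad\text{for all non-zero }Q\in\Z[t].
\]
In that case they exist for every large $g$, and may be taken absolutely simple and principally polarized. The number of isogeny classes with polygon $\xi_g$ and $\mu_A$ close to $\mu$ is then about $\exp(g^2\Phi/2)$, where
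\[
\Phi=\iint\log|s-t|\,d\mu(s)\,d\mu(t)-\log q\iint\min(\lambda,\lambda')\,d\nu(\lambda)\,d\nu(\lambda').
\]
The inequality $\Phi\geq0$ is necessary for existence but not sufficient. Along an explicit family of measures the number of simple classes drops from $\exp(cg^2)$, with $c>0$, directly to zero (Example~\ref{jump}). Over a prime field we also count the points with endomorphism ring $\Z[\pi,\bar\pi]$, for every $\mu$ (Theorem~\ref{points}). Their total number in a stratum has the exponent that the Lang--Weil estimate would predict, even for $p=2$ (Corollary~\ref{LW}).

The closest earlier work is Smith's \cite{Sm}. Answering a question of Serre \cite{Se}, he characterized the limit distributions of totally real algebraic integers by the inequalities $\int\log|Q|\,d\mu\geq0$, and applied this to Abelian varieties. Orloski and Sardari \cite{OS} extended his theorem and applied it to ordinary Abelian varieties. Smith's inequalities are the case $\nu=\delta_0$ of ours. Limits of Galois orbits at several places at once are studied by Szachniewicz \cite{Sz} and by Qu and Yang \cite{QY}, and the existence of \emph{some} sequence with limit $(\mu,\nu)$ is a statement of that kind. The total number of isogeny classes was estimated by DiPippo and Howe \cite{DH}, and Howe and Zhu \cite{HZ} constructed absolutely simple ordinary varieties over every finite field. What is new here, to our knowledge, is that the Newton polygon is prescribed exactly in every large dimension, and that the classes and points are counted for every pair $(\mu,\nu)$.

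Chapter 1 introduces the inequalities and shows that they are necessary. In Chapter 2 we deduce from them that a certain lattice of polynomials has small covering radius. Chapter 3 contains the construction of the Weil polynomials and the main theorem, and Chapter 4 treats prime fields. An approximation lemma and a class number estimate are left to the appendix.

Here is the idea of the construction. A monic polynomial of degree $g$ has real roots, distributed as we wish, once it alternates in sign along $g+1$ well-placed nodes. A Newton polygon is imposed by congruences on the coefficients. The moduli of these congruences are exponentially large in $g$, and this is the difficulty. We look for the polynomial in the form $TP+S$. The roots of $P$ follow $\mu$. The factor $T$ has small degree and takes care of the first congruences, those coming from the smallest slopes. These slopes stay below $1/2$, so $T$ oscillates exponentially more than they require. The surplus lets us choose $S$, in very many ways, so that the remaining congruences hold. Correcting coefficients from the top goes back to Fekete--Szeg\H{o} and Robinson \cite{Ro}, and $T$ is a polynomial of Bernstein--Szeg\H{o} type. The use of the geometry of numbers follows Smith. Our proof of the covering bound is an explicit form of Zhang's argument for the arithmetic Nakai--Moishezon theorem \cite{Zh}.

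The results have three limitations. We treat only $\mathcal A_g$, and no other Shimura variety. Polygons at distance $o(g)$ from the supersingular one are excluded. For simple points with arbitrary endomorphism ring, Chapter 4 gives only a lower bound.

\bigskip

Conventions: We fix $q=p^a$. The valuation $v$ on $\overline{\Q}_p$ is normalized by $v(q)=1$, so $|x|_p=q^{-v(x)}$. All measures are probability measures, with the weak topology. A subscript $<n$ on a polynomial ring denotes the polynomials of degree less than $n$.

\section{Admissible pairs}
We set up the potential theory at the infinite place and at $p$.

\subsection{Angles and slopes}
Let $I=[-2\sqrt q,2\sqrt q]$. We write a point of $I$ as $2\sqrt q\cos\theta$, and call $\theta\in[0,\pi]$ its \emph{angle}. The characteristic polynomial of Frobenius of an Abelian variety $A/\F_q$ of dimension $g$ equals $x^gR_A(x+q/x)$, where $R_A\in\Z[t]$ is monic of degree $g$ with all roots in $I$. The measure $\mu_A$ gives mass $1/g$ to each root.

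A symmetric Newton polygon $\xi$ of height $2g$ is given by its $g$ smallest slopes $0\leq\lambda_1\leq\dots\leq\lambda_g\leq1/2$. Each slope less than $1/2$ has multiplicity divisible by its denominator. Put $h_j=\lambda_1+\dots+\lambda_j$ and $\nu_\xi=\frac1g\sum\delta_{\lambda_i}$. The polygon of $A$ has $\lambda_i=\min(v(t_i),1/2)$, where the $t_i$ are the roots of $R_A$ in $\overline{\Q}_p$. In particular the coefficient of $t^{g-j}$ in $R_A$ has valuation at least $h_j$.

For a measure $\mu$ on $I$ put
\[
U_\mu(t)=\int\log|t-s|\,d\mu(s),\qquad E(\mu)=\int U_\mu\,d\mu,\qquad \hat\mu(k)=\int\cos k\theta\,d\mu .
\]
Write $t\in\C$ as $z+q/z$ with $|z|\geq\sqrt q$. We have the standard formulas
\begin{align}
U_\mu(t)&=\log|z|+\int\log\bigl|(1-e^{i\theta}\sqrt q/z)(1-e^{-i\theta}\sqrt q/z)\bigr|\,d\mu,\label{pot}\\
E(\mu)&=\tfrac12\log q-\sum_{k\geq1}\tfrac2k\,\hat\mu(k)^2.\label{energy}
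\end{align}
The measure $\meq=d\theta/\pi$ has potential $\log|z|$. We call $\mu$ \emph{regular} if it has a continuous positive density with respect to $\meq$. Then $U_\mu-\log|z|$ is continuous and bounded on $\C$.

For a measure $\nu$ on $[0,1/2]$ and $\lambda\in\R\cup\{\infty\}$ put
\[
u_\nu(\lambda)=\int\min(\lambda,\lambda')\,d\nu(\lambda'),\qquad J(\nu)=\int u_\nu\,d\nu,\qquad d(\nu)=\tfrac12-u_\nu(\infty).
\]
Let $H_\nu(x)$ be the integral over $[0,x]$ of the increasing quantile function of $\nu$. For real $\lambda$ and $0\leq x\leq1$ we have
\begin{equation}\label{legendre}
u_\nu(\lambda)=\min_{x}\bigl(H_\nu(x)+(1-x)\lambda\bigr),\qquad H_\nu(x)=\max_\lambda\bigl(u_\nu(\lambda)-(1-x)\lambda\bigr),
\end{equation}
and $\int_0^1H_\nu=J(\nu)/2$. Finally we put $\Phi(\mu,\nu)=E(\mu)-J(\nu)\log q$.

Whenever we speak of the polygons $\xi_g$, we mean a sequence of symmetric Newton polygons of height $2g$, with $g$ running through an infinite set, such that $\nu_{\xi_g}$ converges to $\nu$ and $\nu\neq\delta_{1/2}$. The last condition says that $d(\nu)>0$. Uniformly in $j$ we then have
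\begin{equation}\label{shape}
h_j=gH_\nu(j/g)+o(g).
\end{equation}

\subsection{The inequalities}
For $Q=\sum c_jt^j$ let $v_\lambda(Q)=\min_j(v(c_j)+j\lambda)$. This is a valuation on polynomials.

\begin{definition}
For non-zero $Q\in\Z[t]$ put
\[
L_{\mu,\nu}(Q)=\int\log|Q|\,d\mu-\log q\int v_\lambda(Q)\,d\nu(\lambda).
\]
The pair $(\mu,\nu)$ is \emph{admissible} if $L_{\mu,\nu}(Q)\geq0$ for all such $Q$.
\end{definition}

Let $c$ be the leading coefficient of $Q$. Factoring $Q$ over $\C$ and over $\overline{\Q}_p$ gives
\begin{equation}\label{roots}
L_{\mu,\nu}(Q)=\log(|c|\,|c|_p)+\sum_{\alpha\in\C}U_\mu(\alpha)-\log q\sum_{\alpha\in\overline{\Q}_p}u_\nu(v(\alpha)),
\end{equation}
where both sums range over the roots of $Q$. We have $|c|\,|c|_p\geq1$ and $u_\nu\leq\frac12-d(\nu)$. Therefore
\begin{equation}\label{eqstrict}
L_{\meq,\nu}(Q)\geq d(\nu)\log q\cdot\deg Q.
\end{equation}

\begin{proposition}\label{necessary}
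Suppose that $(\mu,\nu)$ is not admissible. Then $\mu$ has a neighbourhood $\cU$ such that, for large $g$, no simple $A/\F_q$ with Newton polygon $\xi_g$ has $\mu_A\in\cU$.
\end{proposition}
\begin{proof}
Choose $Q$ and a real number $c$ with $\int\log|Q|\,d\mu<c<\log q\int v_\lambda(Q)\,d\nu$. The function $\log|Q|$ is upper semicontinuous, so the condition $\int\log|Q|\,d\mu'<c$ defines a neighbourhood $\cU$ of $\mu$.

If $A$ is simple, then $R_A$ is a power of an irreducible polynomial, and this polynomial determines the isogeny class of $A$ \cite{Ta}. Hence $R_A$ is prime to $Q$ when $g$ is large. The product of the values $Q(t_i)$ over the roots of $R_A$ is then a non-zero integer. Since $v(t_i)\geq\lambda_i$, its valuation is at least $\sum v_{\lambda_i}(Q)$. Thus
\[
\int\log|Q|\,d\mu_A\geq\log q\int v_\lambda(Q)\,d\nu_{\xi_g},
\]
and the right hand side exceeds $c$ for large $g$.
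\end{proof}

\subsection{Smoothing}

\begin{lemma}\label{smooth}
Let $(\mu,\nu)$ be admissible with $d(\nu)>0$. For all small $\delta>0$ there are a regular measure $\mu^\delta$ and a neighbourhood $\cU_\delta$ of $\mu$ such that:
\begin{itemize}
\item[(i)] for some $\kappa>0$ we have $L_{\mu^\delta,\nu}(Q)\geq\kappa\deg Q$ for all $Q$;
\item[(ii)] $U_{\mu'}\leq U_{\mu^\delta}+2\delta$ on $\C$ for all $\mu'\in\cU_\delta$;
\item[(iii)] $\mu^\delta\to\mu$ and $E(\mu^\delta)\to E(\mu)$ as $\delta\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
For $0<r<1$ let $\mu_r$ be the Poisson smoothing of $\mu$, defined by $\hat\mu_r(k)=r^k\hat\mu(k)$. It is regular, and its potential is given by \eqref{pot} with $r\sqrt q/z$ in place of $\sqrt q/z$. For $|w|\leq1$ we have $|1-rw|^2-r|1-w|^2=(1-r)(1-r|w|^2)\geq0$. So every measure on $I$ satisfies
\begin{equation}\label{poisson}
U_{\mu_r}\geq U_\mu+\log r.
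\end{equation}
Take $r=e^{-\delta^2}$ and $\mu^\delta=(1-\delta)\mu_r+\delta\meq$. By \eqref{roots}, \eqref{eqstrict} and \eqref{poisson}, statement (i) holds with $\kappa=\delta\,d(\nu)\log q-\delta^2$.

By \eqref{pot} we have $U_{\mu_r}\leq\log|z|+\log4$, and so $U_{\mu^\delta}\geq U_{\mu_r}-\delta\log4$. The kernel that defines $U_{\mu_r}-\log|z|$ is continuous on a compact set. Hence $U_{\mu'_r}\leq U_{\mu_r}+\delta^2$ on $\C$ for $\mu'$ near $\mu$. Together with \eqref{poisson} for $\mu'$ this gives (ii). Statement (iii) follows from \eqref{energy} by monotone convergence.
\end{proof}

\subsection{Nodes}
Let $\mu$ be regular. A \emph{system of nodes} for $\mu$ is a sequence of finite sets $X\subset I$, of cardinality $n\to\infty$, which equidistribute to $\mu$ and whose angles are pairwise at least $c/n$ apart, for a fixed $c>0$. The quantiles of $\mu$ form such a system. By moving a few nodes we can keep their angles at distance $c/n$ from those of finitely many given points. Put $P_X=\prod_{x\in X}(t-x)$ and $\Delta(X)=\prod_{x<x'}(x'-x)$.

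\begin{lemma}\label{nodes}
For a system of nodes for $\mu$ the following estimates hold.
\begin{itemize}
\item[(i)] $|P_X(t)|$ and $|P_X(t)/(t-x)|$ are at most $e^{nU_\mu(t)+o(n)}$, uniformly for $t\in\C$ and $x\in X$.
\item[(ii)] $|P_X(t)|=e^{nU_\mu(t)+o(n)}$ for each fixed $t\notin I$, and uniformly for those $t\in I$ whose angle is at least $c/n$ away from the angles of $X$.
\item[(iii)] $|P_X'(x)|=e^{nU_\mu(x)+o(n)}$ uniformly for $x\in X$. Consequently $\log\Delta(X)=n^2E(\mu)/2+o(n^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mu'$ be the root distribution of one of the polynomials in (i). By \eqref{poisson} we have $U_{\mu'}\leq U_{\mu'_r}-\log r$. For fixed $r$ the difference $U_{\mu'_r}-U_{\mu_r}$ tends to zero uniformly as $n\to\infty$. Since $\mu$ is regular, $U_{\mu_r}-U_\mu$ tends to zero uniformly as $r\to1$. As $U_\mu$ is bounded below, (i) follows.

Two points of $I$ with angles $\theta,\theta'$ are at distance $\gg|\theta-\theta'|^2$. So the nodes within angular distance $\eps$ of the point under consideration contribute $O(n\eps\log(1/\eps)+\log n)$ to the logarithms in (ii) and (iii). The other nodes, and the case $t\notin I$, are handled by weak convergence.
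\end{proof}

\section{A lattice of polynomials}
We turn admissibility into a statement in the geometry of numbers.

\subsection{Volumes}
Let $\mu$ be regular, and let $\nu$ be any measure on $[0,1/2]$. Define
\begin{align*}
B_n&=\{Q\in\R[t]_{<n}:\ |Q|\leq e^{nU_\mu}\text{ on }\C\},\\
B_{n,p}&=\{Q\in\Q_p[t]_{<n}:\ v_\lambda(Q)\geq nu_\nu(\lambda)\text{ for all }\lambda\in\R\}.
\end{align*}
The set $B_n$ is a symmetric convex body. We have $B_kB_n\subset B_{k+n}$ and $B_{k,p}B_{n,p}\subset B_{k+n,p}$. By \eqref{legendre}, $Q$ lies in $B_{n,p}$ if and only if its coefficient of $t^{n-j}$ has valuation at least $nH_\nu(j/n)$ for $1\leq j\leq n$. Note that $0\leq nH_\nu(j/n)\leq j/2$. Put $\Lambda_n=\Z[t]\cap B_{n,p}$. We measure volumes in the coordinates given by the coefficients.

\begin{lemma}\label{volume}
Up to an error $o(n^2)$ we have $\log\vol(B_n)=n^2E(\mu)/2$ and $\log\covol(\Lambda_n)=n^2J(\nu)\log q/2$.
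\end{lemma}
\begin{proof}
The second formula follows from $\int H_\nu=J(\nu)/2$. For the first, take a system of nodes $X$. Evaluation at $X$ has determinant $\pm\Delta(X)$, so $\vol(B_n)\leq\Delta(X)^{-1}\prod_x2e^{nU_\mu(x)}$. The basis $P_X/(t-x)$ of $\R[t]_{<n}$ also has determinant $\pm\Delta(X)$. By Lemma~\ref{nodes}(i), the linear combinations of this basis with coefficients in $[-1,1]$ lie in $e^{o(n)}B_n$. So $\vol(B_n)\geq e^{-o(n^2)}\Delta(X)$. We conclude by Lemma~\ref{nodes}(iii).
\end{proof}

\subsection{The covering radius}

\begin{proposition}\label{covering}
Let $(\mu,\nu)$ be admissible with $\mu$ regular. Then $\Phi(\mu,\nu)\geq0$, and $\Lambda_n$ has a fundamental domain contained in $e^{o(n)}B_n$.
\end{proposition}
\begin{remark}
The volumes alone only produce one short vector of $\Lambda_n$. Admissibility is what makes all the successive minima small.
\end{remark}
\begin{proof}
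Write $\Phi=\Phi(\mu,\nu)$. By Lemma~\ref{volume} and Minkowski's theorem there is a non-zero $F\in\Lambda_k\cap e^{-k\Phi/2+o(k)}B_k$. Then
\[
0\leq L_{\mu,\nu}(F)\leq-k\Phi/2+o(k)+kE(\mu)-kJ(\nu)\log q=k\Phi/2+o(k),
\]
so $\Phi\geq0$. Given $\eps>0$, we can therefore fix $k$ and a non-zero $F\in\Lambda_k\cap e^{\eps k}B_k$. Let $k_0<k$ be the degree of $F$.

Put $\A=\R\times\Q_p$, and embed $\Z'=\Z[1/p]$ diagonally in $\A$. Let $\rho_n$ be the infimum of the numbers $\rho$ such that
\[
\A[t]_{<n}=\Z'[t]_{<n}+(\rho B_n\times B_{n,p}).
\]
It is finite. Applied to the elements whose $p$-component is zero, this equality gives $\R[t]_{<n}=\Lambda_n+\rho B_n$. So it suffices to show that $\rho_n\leq e^{o(n)}$.

Call an element \emph{negligible} if it lies in $\Z'[t]_{<n}+(e^{o(n)}B_n\times B_{n,p})$. The $o(n)$ may depend on $F$ but not on the element. We claim that each $S\in\A[t]_{<n}$ is the sum of a negligible element and an element of $F\cdot\A[t]_{<n-k}$. The claim gives $\rho_n\leq e^{o(n)}+e^{\eps k}\rho_{n-k}$. Hence $\limsup\frac1n\log\rho_n\leq\eps$, and the proposition follows. Put $n'=n-k$.

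\emph{The leading coefficients.} Let $n'\leq j<n$. By Lemma~\ref{nodes}(i) there is a monic real polynomial $M$ of degree $j$ in $e^{o(n)}B_n$. Also $q^kt^j\in B_{n,p}$. Any element of $\A$ can be written as $s+(s_\infty,s_p)$ with $s\in\Z'$, $0\leq s_\infty\leq q^k$ and $s_p\in q^k\Z_p$. It is then the leading coefficient of the negligible element $st^j+(s_\infty M,s_pt^j)$. After subtracting at most $k$ such elements we have $\deg S<n'+k_0$.

\emph{The roots of $F$.} Write $F$ as a constant times $Q_1\cdots Q_r$, with $Q_i\in\Z[t]$ primitive and irreducible, not necessarily distinct. Suppose that $S=GS_1$ with $G=Q_1\cdots Q_{i-1}$. We subtract a negligible element of degree $<n'+k_0$ so as to make $S$ divisible by $GQ_i$. After $r$ such steps the claim is proved.

Let $f$ be the degree and $c$ the leading coefficient of $Q_i$. Let $K=\Q(\alpha)=\Q[t]/(Q_i)$, and let $\fa$ be the fractional $\cO_K[1/p]$-ideal generated by $1$ and $\alpha$. By Gauss's lemma its norm is $(|c|\,|c|_p)^{-1}$. Choose an integer $N_0>0$ such that $N_0\cO_K$ lies in the $\Z$-span of $1,\dots,\alpha^{f-1}$. Then the image of $\Z'[t]_{<n'+f}$ in $K$ contains $N_0\fa^{n'}$.

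We construct an element $W=(W_\infty,W_p)$ of $e^{o(n)}B_{n'}\times B_{n',p}$ which is large at $\alpha$. For $W_\infty$ take $P_X$, where $X$ consists of $n'-1$ nodes that avoid the roots of $Q_i$. By Lemma~\ref{nodes} we have $|W_\infty(\beta)|\geq e^{n'U_\mu(\beta)-o(n)}$ at every complex root $\beta$ of $Q_i$.

For each root $\beta\in\overline{\Q}_p$ of $Q_i$, Formula~\eqref{legendre} provides a monomial $M_\beta\in B_{n',p}$ with $v(M_\beta(\beta))\leq n'u_\nu(v(\beta))+O(1)$. The elements of $B_{n',p}$ whose value at $\beta$ has valuation greater than $v(M_\beta(\beta))+f$ form a subgroup of index at least $q^f>f$. These $f$ subgroups cannot cover $B_{n',p}$, and we take $W_p$ outside all of them.

Let $\|\cdot\|$ be the modulus of the ring $K\otimes\A$. By \eqref{roots} and the inequality $L_{\mu,\nu}(Q_i)\geq0$ we get
\[
\|W(\alpha)\|=\prod_{\beta\in\C}|W_\infty(\beta)|\prod_{\beta\in\overline{\Q}_p}|W_p(\beta)|_p\geq e^{-o(n)}(|c|\,|c|_p)^{-n'}.
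\]
After multiplying $W_\infty$ by $e^{o(n)}$, the number $\|W(\alpha)\|$ is at least the norm of $N_0\fa^{n'}$. We apply Lemma~\ref{approx} of the appendix, with $\Omega$ the $\Z_p$-span of the elements $q^k\alpha^j$ for $0\leq j<f$. It gives
\[
S_1(\alpha)=Y(\alpha)+W(\alpha)V(\alpha),
\]
where $Y\in\Z'[t]_{<n'+f}$ and $V\in\A[t]_{<f}$, with $V_\infty$ in a fixed bounded set and $V_p\in q^k\Z_p[t]$. Now $\deg(GV)<k_0$, so $GV$ lies in $O(1)B_k\times B_{k,p}$. Thus $GY+GWV$ is negligible and has degree $<n'+k_0$. Its difference with $S$ is divisible by $GQ_i$, as required.
\end{proof}

\subsection{The upper bound}
For a set $\cU$ of measures on $I$, let $N_g(\cU)$ be the number of isogeny classes of Abelian varieties $A/\F_q$, simple or not, with Newton polygon $\xi_g$ and $\mu_A\in\cU$.

\begin{proposition}\label{upper}
Let $(\mu,\nu)$ be admissible, and let $\mu^\delta$ and $\cU_\delta$ be as in Lemma~\ref{smooth}. Then
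\[
N_g(\cU_\delta)\leq\exp\bigl(g^2(\Phi(\mu^\delta,\nu)/2+2\delta)+o(g^2)\bigr).
\]
\end{proposition}
\begin{proof}
Form $B_g$ and $\Lambda_g$ from the pair $(\mu^\delta,\nu)$. Fix one of the classes $A_0$ being counted, and let $A$ be any other. By Lemma~\ref{smooth}(ii) the difference $R_A-R_{A_0}$ lies in $2e^{2\delta g}B_g$. By \eqref{shape} it lies in $p^{-s}\Lambda_g$, for an integer $s=o(g)$ that does not depend on $A$. So $N_g(\cU_\delta)$ is at most the number of points of $\Lambda_g$ in $e^{2\delta g+o(g)}B_g$. Translate the fundamental domain of Proposition~\ref{covering} by these points. The translates are disjoint and still lie in $e^{2\delta g+o(g)}B_g$. Now apply Lemma~\ref{volume}.
\end{proof}

\section{Abelian varieties with given Newton polygon}
We construct as many Weil polynomials as Proposition~\ref{upper} allows.

\subsection{Local conditions}
Fix distinct odd primes $\ell_1,\ell_2\neq p$ such that $q$ is a square modulo $\ell_2$, and put $N=\ell_1\ell_2^2$. For a polygon $\xi$ put $m_j=Np^{\lfloor ah_j\rfloor+1}$, so that $m_j\leq Np\,q^{h_j}$.

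\begin{proposition}\label{local}
Let $g\geq3$, and let $\xi$ be a symmetric Newton polygon of height $2g$ which is not supersingular. There is a monic $R_*\in\Z[t]$ of degree $g$ with the following property. Let $R\in\Z[t]$ be monic of degree $g$, and suppose that:
\begin{itemize}
\item[(\textbf{R1})] all roots of $R$ lie in the interior of $I$;
\item[(\textbf{R2})] for $1\leq j\leq g$, the coefficients of $t^{g-j}$ in $R$ and $R_*$ agree modulo $m_j$.
\end{itemize}
Then $R=R_A$ for an absolutely simple, principally polarized Abelian variety $A/\F_q$ with Newton polygon $\xi$. Its Frobenius $\pi$ generates a CM field of degree $2g$.
\end{proposition}
\begin{remark}
Congruences at auxiliary primes are used in a similar way in \cite{HZ}.
\end{remark}
\begin{proof}
Let $\lambda=c/k<1/2$ be a slope of $\xi$, in lowest terms. Put $f=\gcd(a,k)$ and $e=k/f$. Choose a monic $\varphi\in\Z[X]$ of degree $f$, irreducible modulo $p$, with $p\nmid\varphi(0)$. The polynomial $\psi_\lambda(t)=q^c\varphi(t^e/p^{ac/f})$ is monic and integral of degree $k$, and its roots have valuation $\lambda$. If $a$ is odd put $\psi_{1/2}=t$. If $a$ is even put $\psi_{1/2}=t-\gamma\sqrt q$, where $\gamma\in\Z$ is such that $X^2-\gamma X+1$ is irreducible modulo $p$. Let $R_0$ be the product of powers of the $\psi_\lambda$ in which $\psi_\lambda$ contributes as many roots as there are indices $i\leq g$ with $\lambda_i=\lambda$.

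Let $s\in\Z_{\ell_2}$ be a square root of $q$. By the Chinese remainder theorem we can choose $R_*$ such that:
\begin{itemize}
\item $R_*\equiv R_0$ modulo $q^g$;
\item $R_*$ is irreducible modulo $\ell_1$;
\item $R_*\equiv(t-2s-\ell_2)R_2$ modulo $\ell_2^2$, with $R_2$ irreducible modulo $\ell_2$.
\end{itemize}
Then $R$ is irreducible. By (R1), a root $\pi$ of $x^gR(x+q/x)$ is a Weil $q$-number, and $K=\Q(\pi)$ is a CM field of degree $2g$ with real subfield $K^+=\Q(\pi+\bar\pi)$.

For every $\lambda$ we have by (R2)
\[
v_\lambda(R-R_0)>\min_{0\leq j\leq g}\bigl(h_j+(g-j)\lambda\bigr)=\sum_i\min(\lambda,\lambda_i),
\]
and for $\lambda\leq1/2$ the last sum equals $v_\lambda(R_0)$. So if $v(y)=\lambda\leq1/2$, the polynomials $R(yX)$ and $R_0(yX)$ have the same non-zero reduction after division by a common constant. This shows that the numbers $\min(v(t),1/2)$, for $t$ a root of $R$, are the $\lambda_i$.

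It also determines the residues of the roots. Let $v(t)=c/k<1/2$. Then $t^e/p^{ac/f}$ reduces to a root of $\varphi$, and $a\,v(t)$ has denominator $e$. So $k=ef$ divides $[\Q_p(t):\Q_p]$. Now let $v(\pi)=1/2$. If $a$ is odd, $\Q_p(\pi)$ has even ramification index. If $a$ is even, $\pi/\sqrt q$ reduces to a root of $X^2-\gamma X+1$, so the residue degree is even. In all cases $v(\pi)[\Q_p(\pi):\Q_p]$ is an integer. By Honda--Tate theory \cite{Ta}, the simple Abelian variety $A$ attached to $\pi$ has endomorphism algebra $K$ and dimension $g$. Thus $R_A=R$, and $A$ has polygon $\xi$.

At $\ell_2$, the polynomial $R$ has a root $t_1\in\Z_{\ell_2}$ for which $t_1^2-4q$ is a uniformizer. The other roots $t_i$ are unramified with residues outside $\F_{\ell_2}$, so $t_i^2-4q$ is a unit. Hence an element $\sigma$ of the inertia group exchanges the two conjugates $\pi_1,\bar\pi_1$ of $\pi$ above $t_1$, and fixes all other conjugates.

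Suppose that $\Q(\pi^n)\neq K$ for some $n\geq1$. Then $\pi_1^n=\pi'^{\,n}$ for a conjugate $\pi'\neq\pi_1$. Either $\pi'=\bar\pi_1$ or $\sigma$ fixes $\pi'$. In both cases $\pi_1^n=\bar\pi_1^n$, so $\xi$ is supersingular, which we excluded. Therefore $A$ is absolutely simple.

Finally $K/K^+$ is ramified above $\ell_2$. By a theorem of Howe \cite[Thm.~1.1]{Ho1}, a simple isogeny class whose CM field ramifies over its real subfield at a finite prime contains a principally polarized variety.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{construct}
Let $\mu$ be regular, and suppose that $L_{\mu,\nu}(Q)\geq\kappa\deg Q$ for some $\kappa>0$ and all $Q$. Let $\tau>0$ be sufficiently small. For all large $g$ there is a non-empty set $\cR_g$ of polynomials satisfying \textup{(R1)} and \textup{(R2)} for $\xi_g$, such that:
\begin{itemize}
\item[(i)] $\log\#\cR_g\geq g^2(\Phi(\mu,\nu)/2-\tau\log q)$;
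\item[(ii)] the root distribution of $R\in\cR_g$ tends to $\tilde\mu=(1-\tau)\mu+\tau\meq$, uniformly in $R$;
\item[(iii)] $\log|\disc R|\geq g^2E(\mu)-o(g^2)$, uniformly in $R\in\cR_g$.
\end{itemize}
\end{proposition}
\begin{proof}
We require $\tau\log q\leq\kappa$ and $\tau<\nu([0,1/2))$. Put $m=\lceil\tau g\rceil$ and $n=g-m$. There is a $\lambda_*<1/2$ such that $\lambda_m\leq\lambda_*$ for large $g$.

The slopes $\lambda_{m+1},\dots,\lambda_g$ equidistribute to a measure $\nu'$. We have $\nu=(1-\tau)\nu'+\tau\nu''$ for some measure $\nu''$, so $|u_\nu-u_{\nu'}|\leq\tau$. By \eqref{roots} the pair $(\mu,\nu')$ is admissible. In this proof $B_n$ and $\Lambda_n$ are formed from $(\mu,\nu')$.

Let $X$ be a system of $n$ nodes for $\mu$, and put $P=P_X$. We take
\begin{equation}\label{ansatz}
R=TP+S,\qquad S=\sum_{x\in X}e_x\frac{P(t)}{t-x},
\end{equation}
where $T$ is monic of degree $m$ and the $e_x$ are real. Since $\deg S<n$, the congruences (R2) with $j\leq m$ only concern $T$.

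\emph{The polynomial $T$.} Write $t=z+q/z$ and $w=1/z$, so that $\R((w))=\R((1/t))$. For a real polynomial $b=\sum_{j=1}^mb_jw^j$, let $T\in\R[t]$ be the polynomial part of $z^m\exp(b)$. For $j\leq m$, the coefficient of $t^{g-j}$ in $TP$ equals that in $z^m\exp(b)P$. This coefficient is $b_j$ plus a function of $b_1,\dots,b_{j-1}$. So we can choose the numbers $b_j\in[0,m_j)$ one after the other, in such a way that (R2) holds for $j\leq m$.

We have $b_j\leq Np\,q^{j\lambda_*}$. Fix $\rho$ with $q^{-1/2}<\rho<q^{-\lambda_*}$. On the disc $|w|\leq\rho$ the function $b$ is bounded independently of $g$. Hence $\exp(b)=\sum\phi_jw^j$ with $\phi_j=O(\rho^{-j})$. For $k\geq1$ the polynomial part of $z^k$ is $z^k+(q/z)^k$. On the circle $z=\sqrt q\,e^{i\theta}$ we therefore have $T=2\operatorname{Re}(z^m\exp b)+O(\rho^{-m})$. In other words,
\[
q^{-m/2}\,T(2\sqrt q\cos\theta)=2\exp(\operatorname{Re}b)\cos(m\theta+\operatorname{Im}b)+o(1).
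\]
The function $\operatorname{Im}b$ vanishes at $\theta=0$ and $\theta=\pi$, and its derivative in $\theta$ is bounded. So for large $g$ the phase $m\theta+\operatorname{Im}b$ increases from $0$ to $m\pi$. For $0\leq j\leq m$ it is within $\pi/4$ of $j\pi$ on an interval of angles of length $\gg1/m$, and these intervals are $\gg1/m$ apart.

Choose a point $y_j\in I$ whose angle lies in the $j$-th interval and is $\gg1/g$ away from the angles of $X$. Then $y_0>y_1>\dots>y_m$ and
\begin{equation}\label{Tsign}
(-1)^jT(y_j)\gg q^{m/2}.
\end{equation}
The set $Z=X\cup\{y_0,\dots,y_m\}$ is a system of $g+1$ nodes for $\tilde\mu$.

\emph{Real roots.} Put $\eta=q^{m/2}g^{-4}$. For $x\in X$ let $\sigma_x=(-1)^{\#\{j:\,y_j>x\}}$. Let $\mathcal B$ be the box of polynomials $S$ as in \eqref{ansatz} with $\eta\leq\sigma_xe_x\leq3\eta$ for all $x$. For $S\in\mathcal B$ we have
\begin{equation}\label{values}
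R(x)=e_xP'(x),\qquad R(y_j)=P(y_j)\bigl(T(y_j)+O(g^3\eta)\bigr),
\end{equation}
because $|y_j-x|\gg g^{-2}$. By \eqref{Tsign} the error term does not affect the sign. Thus the sign of $R$ at a node of $Z$ is $(-1)^k$, where $k$ is the number of larger nodes. Write $Z=\{z_0<\dots<z_g\}$. Then $R$ has a root $r_k$ in each interval $(z_{k-1},z_k)$. This gives (R1) and (ii).

\emph{The remaining congruences.} Let $\Lambda'\subset\R[t]_{<n}$ be the lattice of polynomials whose coefficient of $t^{g-j}$ lies in $m_j\Z$ for $m<j\leq g$. The polynomials $S$ for which $R$ is integral and satisfies (R2) form a coset of $\Lambda'$. We let $\cR_g$ be the set of $R$ with $S$ in this coset and in $\mathcal B$.

We have $h_{m+i}=h_m+nH_{\nu'}(i/n)+o(g)$ and $h_m\leq m\lambda_*$. So $\Lambda'$ contains $Np^s\Lambda_n$ for an integer $s$ with $p^s\leq q^{m\lambda_*}e^{o(g)}$. By Proposition~\ref{covering}, $\Lambda'$ has a fundamental domain inside $q^{m\lambda_*}e^{o(g)}B_n$. By Lemma~\ref{nodes}(iii), the coordinates $e_x=S(x)/P'(x)$ satisfy
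\[
|e_x|\leq q^{m\lambda_*}e^{o(g)}\leq\eta/2
\]
on this domain. The second inequality holds for large $g$, because $m\geq\tau g$ and $\lambda_*<1/2$.

Consider the box with the same centre as $\mathcal B$ and half its side lengths. It has volume $\eta^n\Delta(X)$. It is covered by the translates of the fundamental domain by the points of our coset in $\mathcal B$. Hence $\cR_g$ is non-empty, and
\[
\#\cR_g\geq\eta^n\Delta(X)\prod_{j>m}m_j^{-1}.
\]
We have $\eta\geq1$. By Lemma~\ref{nodes}(iii) and \eqref{shape} we obtain
\[
\log\#\cR_g\geq\tfrac12g^2\bigl((1-\tau)^2E(\mu)-J(\nu)\log q\bigr)-o(g^2).
\]
Proposition~\ref{covering} and \eqref{energy} give $0\leq E(\mu)\leq\frac12\log q$, and (i) follows.

\emph{The discriminant.} On $I$ we have $gU_{\tilde\mu}=nU_\mu+\frac m2\log q+O(1)$. By \eqref{Tsign}, \eqref{values} and Lemma~\ref{nodes} we get
\[
|R(z_k)|\geq e^{gU_{\tilde\mu}(z_k)-o(g)}\geq e^{-o(g)}|P_Z'(z_k)|.
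\]
On the other hand, for $1\leq k<g$ the interlacing of roots and nodes gives
\[
|R(z_k)|\leq(r_{k+1}-r_k)^2\prod_{|l-k|\geq2}|z_k-z_l|\ll g^4(r_{k+1}-r_k)^2\,|P_Z'(z_k)|.
\]
So $r_{k+1}-r_k\geq e^{-o(g)}$. For $l\geq k+2$ we have $r_l-r_k\geq z_{l-1}-z_k$. Therefore
\[
|\disc R|^{1/2}\geq e^{-o(g^2)}\Delta(\{z_1,\dots,z_{g-1}\})=\exp\bigl(g^2E(\tilde\mu)/2-o(g^2)\bigr).
\]
Since $E(\tilde\mu)\geq E(\mu)$ by \eqref{energy}, this proves (iii).
\end{proof}

\subsection{The main theorem}
Let $N_g^*(\cU)$ be the number of those classes counted by $N_g(\cU)$ which are absolutely simple and contain a principally polarized variety.

\begin{theorem}\label{main}
Let $q$ be any prime power. Let $\xi_g$ be symmetric Newton polygons of height $2g$ with $\nu_{\xi_g}\to\nu\neq\delta_{1/2}$, and let $\mu$ be a measure on $I$.
\begin{itemize}
\item[(i)] If $(\mu,\nu)$ is not admissible, then $\mu$ has a neighbourhood $\cU$ such that, for large $g$, no simple Abelian variety $A/\F_q$ with Newton polygon $\xi_g$ has $\mu_A\in\cU$.
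\item[(ii)] If $(\mu,\nu)$ is admissible, then $\Phi=\Phi(\mu,\nu)$ is non-negative. For each $\eps>0$ and each sufficiently small neighbourhood $\cU$ of $\mu$ we have, for all large $g$, that $N^*_g(\cU)\geq1$ and
\[
\exp\bigl(g^2(\Phi/2-\eps)\bigr)\leq N_g^*(\cU)\leq N_g(\cU)\leq\exp\bigl(g^2(\Phi/2+\eps)\bigr).
\]
\end{itemize}
\end{theorem}
\begin{remark}
Every $\nu$ is the limit of a sequence $\nu_{\xi_g}$ defined for all $g$. By a diagonal argument, (ii) gives absolutely simple principally polarized varieties $A_g/\F_q$, one for each large $g$, with polygon $\xi_g$ and $\mu_{A_g}\to\mu$.
\end{remark}
\begin{proof}
Part (i) is Proposition~\ref{necessary}. Let $(\mu,\nu)$ be admissible. By Lemma~\ref{smooth} and Proposition~\ref{covering}, $\Phi$ is the limit of the non-negative numbers $\Phi(\mu^\delta,\nu)$. For a small enough $\delta$, Proposition~\ref{upper} gives the upper bound for all $\cU\subset\cU_\delta$.

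Given such a $\cU$, choose a new $\delta$ for which $\mu^\delta$ lies in the interior of $\cU$ and $\Phi(\mu^\delta,\nu)\geq\Phi-\eps$. Apply Proposition~\ref{construct} to $\mu^\delta$. Take $\tau$ so small that $\tau\log q\leq\eps/2$ and that $\tilde\mu$ still lies in the interior of $\cU$. By Proposition~\ref{local}, for large $g$ the elements of $\cR_g$ give distinct classes counted by $N_g^*(\cU)$.
\end{proof}

\begin{example}
By \eqref{eqstrict} the pair $(\meq,\nu)$ is always admissible, and by \eqref{energy} it maximizes $\Phi$. A central leaf in the stratum of $\xi_g$ has dimension \cite{Oo2}
\[
c(\xi_g)=\tfrac12g(g+1)-2\sum_{j\leq g}h_j=g^2\bigl(\tfrac12-J(\nu)\bigr)+o(g^2).
\]
So for any admissible $\mu$ the quantity $\exp(g^2\Phi/2)$ in the theorem equals
\[
q^{c(\xi_g)/2}\exp\Bigl(-g^2\sum_{k\geq1}\hat\mu(k)^2/k+o(g^2)\Bigr).
\]
\end{example}

\begin{example}\label{jump}
Let $\mu=(1+2b\cos2\theta)\,d\theta/\pi$ with $|b|\leq1/2$, and put $d=d(\nu)$. Then $U_\mu=\log|z|-b\operatorname{Re}(q/z^2)\geq\frac12\log q-|b|$. By \eqref{roots} the pair $(\mu,\nu)$ is admissible if $|b|\leq d\log q$. The converse holds too, because
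\[
L_{\mu,\nu}(t)=d\log q+b,\qquad L_{\mu,\nu}(t^2-4q)=2(d\log q-b).
\]
We have $\Phi(\mu,\nu)\geq d\log q-b^2$. Suppose that $d\log q<1/2$. Then $\Phi$ is still positive at the threshold $|b|=d\log q$. So there are at least $\exp(cg^2)$ simple classes near $\mu$ at the threshold, for some $c>0$, and none near $\mu$ once $|b|$ is larger.
\end{example}

\section{Prime fields}
We pass from isogeny classes to points of $\mathcal A_g$. In this chapter $q=p$. Call an Abelian variety $A/\F_p$ \emph{minimal} if $\End(A)$ is generated by the Frobenius $\pi$ and the Verschiebung $\bar\pi$. Let $M_g(\cU)$ be the number of isomorphism classes of minimal, absolutely simple, principally polarized Abelian varieties over $\F_p$ with Newton polygon $\xi_g$ and $\mu_A\in\cU$.

\begin{theorem}\label{points}
Let $(\mu,\nu)$ be admissible. For each $\eps>0$ and each sufficiently small neighbourhood $\cU$ of $\mu$ we have, for all large $g$,
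\[
\Bigl|\,g^{-2}\log M_g(\cU)-\bigl(E(\mu)-\tfrac12J(\nu)\log p\bigr)\Bigr|\leq\eps .
\]
\end{theorem}

We first count within one isogeny class. For ordinary classes of fixed dimension over large fields this was done by Howe \cite{Ho2}, with the same class group.

\begin{proposition}\label{class}
Let $A/\F_p$ be simple of dimension $g\geq2$, and suppose that $K=\Q(\pi)$ is a CM field of degree $2g$. The number of isomorphism classes of minimal principally polarized varieties isogenous to $A$ is either zero or $|\disc R_A|^{1/2}e^{O(g\log g)}$. It is not zero if $A$ comes from Proposition~\ref{local}.
\end{proposition}
\begin{proof}
Put $t=\pi+\bar\pi$, $\cO^+=\Z[t]$ and $\cO=\Z[\pi,\bar\pi]=\cO^+\oplus\cO^+\pi$. Consider the alternating form
\[
\langle x,y\rangle=\operatorname{Tr}_{K/\Q}\frac{x\bar y}{(\pi-\bar\pi)R_A'(t)}.
\]
It is the determinant $\cO\times\cO\to\cO^+$ followed by $\operatorname{Tr}_{K^+/\Q}(\,\cdot\,/R_A'(t))$, so it is perfect on $\cO$. In particular $\cO$ is Gorenstein. A fractional ideal whose multiplier ring is $\cO$ is therefore invertible.

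For $\ell\neq p$ let $V_\ell$ be the rational Tate module of $A$, and let $V_p$ be its rational covariant Dieudonn\'e module. The base field is $\F_p$, so $V_p$ is a $\Q_p$-vector space on which Frobenius and Verschiebung act linearly. For every prime $\ell$, including $p$, the space $V_\ell$ is free of rank one over $K\otimes\Q_\ell$. The varieties with a quasi-isogeny to $A$ correspond to the families of $\cO$-stable lattices in the $V_\ell$ that agree with those of $A$ for almost all $\ell$. The endomorphism ring of such a variety is the common multiplier ring of its lattices \cite{Wa}.

Fix a polarization $\varphi$ of $A$. The other polarizations, up to rational multiples, are the $\varphi\beta$ with $\beta\in K^+$ totally positive. Such a $\varphi\beta$ is a principal polarization of a given variety exactly when its lattices are self-dual.

Suppose that $(A,\varphi)$ itself is minimal and principally polarized. Then the set to be counted is the group $\fC$ of pairs $(\fa,\beta)$, taken modulo the pairs $(x\cO,x\bar x)$. Here $\fa$ is an invertible $\cO$-ideal, $\beta\in K^+$ is totally positive, and $\fa\bar\fa=\beta\cO$. The order of $\fC$ is estimated in Lemma~\ref{classnumber}. This proves the first assertion.

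Now let $A$ come from Proposition~\ref{local}. Identify $V_\ell$ with $K\otimes\Q_\ell$, so that the lattice of $A$ is $\cO\otimes\Z_\ell$ for almost all $\ell$. The pairing of $\varphi$ becomes $\langle b_\ell x,y\rangle$ for an id\`ele $b$ of $K^+$, whose infinite components we take to be $1$.

The ring $\cO^+\otimes\Z_{\ell_2}$ has a factor $\Z_{\ell_2}$ over which $K$ ramifies. So it contains a unit on which the quadratic character of $K/K^+$ takes the value $-1$. By class field theory we can therefore write $b\beta=u\,c\bar c$, where $\beta\in(K^+)^\times$, $c$ is an id\`ele of $K$, and $u$ is a unit of $\cO^+\otimes\Z_{\ell_2}$. The infinite components show that $\beta$ is totally positive. The lattices $c_\ell^{-1}(\cO\otimes\Z_\ell)$ are self-dual for $\varphi\beta$, and they define a minimal variety.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{points}]
The exponent in the statement is $\Phi(\mu,\nu)/2+E(\mu)/2$. For the lower bound use the sets $\cR_g$ from the proof of Theorem~\ref{main}. By Propositions~\ref{construct}(iii) and~\ref{class}, each of their elements contributes at least $\exp(g^2E(\mu^\delta)/2-o(g^2))$ points.

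For the upper bound, note that a minimal simple variety has commutative endomorphism ring, so Proposition~\ref{class} applies to it. Put $k_C(s,t)=\max(\log|s-t|,-C)$. Then
\[
\log|\disc R_A|\leq g^2\iint k_C\,d\mu_A\,d\mu_A+gC.
\]
The integral is continuous in $\mu_A$, and its value at $\mu$ tends to $E(\mu)$ as $C\to\infty$. So $\log|\disc R_A|\leq g^2(E(\mu)+\eps)$ when $\cU$ is small and $g$ is large. We combine this with Proposition~\ref{class} and the upper bound in Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{LW}
Fix a prime $p$ and $\eps>0$. Let $\xi$ range over the symmetric Newton polygons of height $2g$ with $h_g\leq(\frac12-\eps)g$, and let $\mathcal A_g^\xi$ be the Newton stratum. The number of minimal, absolutely simple, principally polarized Abelian varieties over $\F_p$ in this stratum is
\[
p^{\dim\mathcal A_g^\xi+o(g^2)},
\]
uniformly in $\xi$ as $g\to\infty$.
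\end{corollary}
\begin{proof}
By compactness we may restrict to a sequence with $\nu_{\xi_g}\to\nu$. Then $d(\nu)\geq\eps$. By Oort's dimension formula \cite{Oo1},
\[
\dim\mathcal A_g^{\xi_g}=\tfrac12g(g+1)-\sum_{j\leq g}\lceil h_j\rceil=\tfrac12g^2(1-J(\nu))+o(g^2).
\]
Theorem~\ref{points} for $\mu=\meq$ gives the lower bound. For the upper bound, cover the compact space of measures on $I$ by finitely many of the neighbourhoods from Theorem~\ref{main}(i) and Theorem~\ref{points}, and use that $E(\mu)\leq\frac12\log p$.
\end{proof}

\section{Appendix}
The two lemmas below, both from algebraic number theory, were used in Chapters 2 and 4.

\subsection{Approximation in a number field}
Let $K$ be a number field. Put $K_\infty=K\otimes\R$ and $K_p=K\otimes\Q_p$, and let $\|\cdot\|$ be the modulus of $K_\infty\times K_p$.

\begin{lemma}\label{approx}
Let $\Omega\subset K_p$ be a compact open subgroup. There is a bounded set $D\subset K_\infty$ with the following property. Let $\fa$ be a fractional $\cO_K[1/p]$-ideal, and let $y\in(K_\infty\times K_p)^\times$ be such that $\|y\|$ is at least the norm of $\fa$. Then
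\[
K_\infty\times K_p=\fa+y\cdot(D\times\Omega).
\]
\end{lemma}
\begin{proof}
By the product formula, the hypothesis and the conclusion do not change if we replace $(\fa,y)$ by $(x\fa,xy)$ with $x\in K^\times$. The class number is finite, so we may assume that $\fa$ lies in a finite set. By the $S$-unit theorem we may also assume that $y=(s,1)\,y_0$, with $s\geq1$ real and $y_0$ in a fixed compact set.

The groups $y_{0,p}\Omega$ contain a common open subgroup $\Omega'$. The ideal $\fa$ is dense in $K_p$, and $\fa\cap\Omega'$ is a lattice in $K_\infty$. Hence $K_\infty\times K_p=\fa+(D'\times\Omega')$ for a ball $D'$ around the origin. Take for $D$ a ball around the origin that contains all the sets $y_{0,\infty}^{-1}D'$.
\end{proof}

\subsection{A class number estimate}

\begin{lemma}\label{classnumber}
With the notation of Proposition~\ref{class} and its proof we have $\#\fC=|\disc R_A|^{1/2}e^{O(g\log g)}$. The implied constant depends only on $p$.
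\end{lemma}
\begin{proof}
Write $x\approx y$ if $x/y=e^{O(g\log g)}$. We have $|\disc\cO|=|\disc R_A|^2N_{K^+/\Q}(4p-t^2)$, and the norm lies between $1$ and $(4p)^g$. In particular $\log|\disc\cO|=O(g^2)$.

There is an exact sequence
\[
1\to(\cO^+)^\times_{>0}/N(\cO^\times)\to\fC\to\Pic(\cO)\xrightarrow{N}\Pic^+(\cO^+),
\]
where the subscript denotes totally positive units and $\Pic^+$ is the narrow Picard group. The first group has order at most $2^g$, and so has the kernel of $\Pic^+(\cO^+)\to\Pic(\cO^+)$. By class field theory the last map has a cokernel of order at most $2$. Thus $\#\fC\approx\#\Pic(\cO)/\#\Pic(\cO^+)$.

We have $\#\Pic(\cO)=h_K\,[\widehat\cO_K^\times:\widehat\cO^\times]/[\cO_K^\times:\cO^\times]$. The ratio of $[\widehat\cO_K^\times:\widehat\cO^\times]$ to $[\cO_K:\cO]$ lies between $\prod(1-1/\ell)^{2g}$ and its inverse, where $\ell$ ranges over the primes dividing $\disc\cO$. By Mertens' theorem $\prod(1-1/\ell)\gg1/\log g$, so this ratio is $\approx1$. The same holds for $\cO^+$.

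The two unit indices $[\cO_K^\times:\cO^\times]$ and $[\cO_{K^+}^\times:(\cO^+)^\times]$ differ by a factor of at most $[\cO_K^\times:\cO_{K^+}^\times]$. This is bounded by the number of roots of unity in $K$, which is $O(g^2)$. So
\[
\#\fC\approx\frac{h_K\,[\cO_K:\cO]}{h_{K^+}\,[\cO_{K^+}:\cO^+]}.
\]
By the class number formula, $h_K/h_{K^+}\approx|d_K/d_{K^+}|^{1/2}\kappa_K/\kappa_{K^+}$, where $\kappa_F$ is the residue of $\zeta_F$ at $1$. For a number field $F$ of degree $n\geq2$, the bounds of Stark \cite[Thm.~1]{St} and Louboutin \cite{Lo} state that
\[
\frac{c}{n\cdot n!\,|d_F|^{1/n}}\leq\kappa_F\leq\Bigl(\frac{e\log|d_F|}{2(n-1)}\Bigr)^{n-1},
\]
with $c>0$ absolute. Hence $\kappa_K\approx1$ and $\kappa_{K^+}\approx1$. We conclude that
\[
\#\fC\approx|\disc\cO/\disc\cO^+|^{1/2}\approx|\disc R_A|^{1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{DH} S. DiPippo and E. Howe, \emph{Real polynomials with all roots on the unit circle and abelian varieties over finite fields}, J. Number Theory 73 (1998), 426--450.

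\bibitem{Ho1} E. Howe, \emph{Kernels of polarizations of abelian varieties over finite fields}, J. Algebraic Geom. 5 (1996), 583--608.

\bibitem{Ho2} E. Howe, \emph{Variations in the distribution of principally polarized abelian varieties among isogeny classes}, arXiv:2005.14365.

\bibitem{HZ} E. Howe and H. J. Zhu, \emph{On the existence of absolutely simple abelian varieties of a given dimension over an arbitrary field}, J. Number Theory 92 (2002), 139--163.

\bibitem{Ke} D. Kelkar, \emph{Stable trace formula for Newton strata of Shimura varieties}, arXiv:2609.18665.

\bibitem{KMS} M. Kisin, K. Madapusi Pera and S. W. Shin, \emph{Honda--Tate theory for Shimura varieties}, Duke Math. J. 171 (2022), 1559--1614.

\bibitem{Kr} A. Kret, \emph{The trace formula and the existence of PEL-type Abelian varieties modulo $p$}, arXiv preprint, September 2012.

\bibitem{LT} M. Lipnowski and J. Tsimerman, \emph{How large is $A_g(\F_q)$?}, Duke Math. J. 167 (2018), 3403--3453.

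\bibitem{Lo} S. Louboutin, \emph{Explicit bounds for residues of Dedekind zeta functions, values of $L$-functions at $s=1$, and relative class numbers}, J. Number Theory 85 (2000), 263--282.

\bibitem{MY} K. Madapusi and A. Youcis, \emph{On canonicity for integral models of Shimura varieties with hyperspecial level}, arXiv:2604.06442.

\bibitem{Oo1} F. Oort, \emph{Newton polygon strata in the moduli space of abelian varieties}, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001.

\bibitem{Oo2} F. Oort, \emph{Foliations in moduli spaces of abelian varieties and dimension of leaves}, in: Algebra, arithmetic, and geometry II, Progr. Math. 270, Birkh\"auser, 2009.

\bibitem{OS} B. Orloski and N. Talebizadeh Sardari, \emph{Limiting distributions of conjugate algebraic integers}, arXiv:2302.02872.

\bibitem{QY} B. Qu and C. Yang, \emph{Limit distribution of algebraic integral points on curves}, arXiv:2609.39505.

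\bibitem{Ro} R. Robinson, \emph{Conjugate algebraic integers in real point sets}, Math. Z. 84 (1964), 415--427.

\bibitem{Se} J.-P. Serre, \emph{Distribution asymptotique des valeurs propres des endomorphismes de Frobenius}, S\'eminaire Bourbaki, Ast\'erisque 414 (2019).

\bibitem{Sm} A. Smith, \emph{Algebraic integers with conjugates in a prescribed distribution}, Ann. of Math. 200 (2024), 71--122.

\bibitem{St} H. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. 23 (1974), 135--152.

\bibitem{Sz} M. Szachniewicz, \emph{Existential closedness of $\overline{\Q}$ as a globally valued field via Arakelov geometry}, arXiv preprint, 2023.

\bibitem{Ta} J. Tate, \emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T. Honda)}, S\'eminaire Bourbaki 1968/69, expos\'e 352.

\bibitem{VW} E. Viehmann and T. Wedhorn, \emph{Ekedahl--Oort and Newton strata for Shimura varieties of PEL type}, Math. Ann. 356 (2013), 1493--1550.

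\bibitem{Wa} W. Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. 2 (1969), 521--560.

\bibitem{Zh} S. Zhang, \emph{Positive line bundles on arithmetic surfaces}, Ann. of Math. 136 (1992), 569--587.

\end{thebibliography}

\end{document}
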